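# On the Simultaneous Determination of Moving Boundaries and Time-Dependent Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider self-adjoint hyperbolic operators, smooth in space and analytic in time, outside a moving obstacle. We show that Cauchy data on an arbitrarily small part of an enclosing cylinder determine both the operator, up to gauge, and the region swept out by time-like curves from that part. No geometric control condition is imposed. The sound speed, the magnetic and electric potentials, and the obstacle may all be unknown and time-dependent. The main step is to show that the data determine the local size of a wave up to a constant factor.

## §1. Introduction

A wave sent into an unknown region is reflected both by obstacles and by the medium around them. We ask whether both can be recovered when both change with time. Let $n\ge2$ and $\mathcal C=\{(t,x)\in\mathbb R^{1+n}:|x|<\rho\}$. The medium is described by
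$$L=\sum_{\alpha,\beta=0}^n(\partial_\alpha+iA_\alpha)\,b^{\alpha\beta}(\partial_\beta+iA_\beta)+V,\qquad \partial_0=\partial_t.\tag{1}$$
We call $L$ *admissible* if $b,A,V$ are real, smooth and analytic in $t$, the matrix $b$ is symmetric, $b^{00}>0$, and $(b^{kl})_{k,l\ge1}$ is negative definite. Analyticity in $t$ means that locally the coefficients have smooth extensions to complex $t$ which are holomorphic in $t$. A vector $v$ is time-like if $v\cdot b^{-1}v>0$, and a hyperplane is time-like if it contains such a vector.

The exterior of the obstacle is a domain $Q$ with smooth time-like boundary, connected sections $\Omega_t$, and complement inside $\mathcal C$. Its motion need not be analytic. Fix a nonempty open set $\Gamma\subset\{|x|=\rho\}$ and an open interval $I$. For $f\in C_c^\infty(I\times\Gamma)$ let $u^f$ solve
$$Lu=0\text{ in }Q\cap\mathcal C,\quad u=0\text{ on }\partial Q,\quad u=f\text{ on }\partial\mathcal C,\quad u=0\text{ for }t\ll0$$
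(see [Hö, §24.1]). The Cauchy data are
$$\mathcal K(L,Q)=\{(f,\partial_\nu u^f|_{I\times\Gamma}):f\in C_c^\infty(I\times\Gamma)\}.$$
The medium outside $\mathcal C$ is taken to be known.

The data have a gauge invariance. An *equivalence* from $L_1$ to $L_2$ is a diffeomorphism $\Phi$ between open sets, together with a smooth nonvanishing function $\kappa$, such that
$$\langle L_1(\kappa\,u\circ\Phi),\kappa\,v\circ\Phi\rangle=\langle L_2u,v\rangle\tag{2}$$
for all test functions $u,v$ on the image of $\Phi$. Here $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb R^{1+n})$. When (2) holds we call $L_1$ the pull-back of $L_2$.

Eskin and Ralston [ER] proved that, when $L$ is known, the data determine $Q$ for a large class of motions. Our main result, Theorem 4.1, shows that for these motions the data determine $L$ and $Q$ together, up to equivalence. It applies to any two admissible operators satisfying one of the following conditions.

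**(a)** Each has $b^{0k}=0$ and $b^{kl}=-\mu(t,x)a^{kl}(x)$ for $k,l\geq1$. All of $b^{00},\mu,a,A,V$ are unknown.

**(b)** Each is written in wave coordinates: $A=0$, $V=0$ and $\sum_\alpha\partial_\alpha b^{\alpha\beta}=0$. The matrix $b(t,x)$ is unknown.

**(c)** Their principal symbols are proportional, and otherwise arbitrary.

For other motions, or for bounded $I$, the theorem gives the same conclusion on the set swept out by deformations of time-like curves from $I\times\Gamma$. Nothing is assumed about trapped rays or conjugate points.

The proof rests on a local result, Theorem 3.1, which holds for all admissible operators. Conditions (a)–(c) are used only to ensure that the local equivalences preserve time lines, so that the local result can be applied again. We do not know whether they can be omitted.

In §2 we prove a Hölder estimate for solutions which are analytic in time on one side of a surface. In §3 we use the Hilbert transform in time to compare the sizes of the waves that one source produces in two media. The comparison has an analytic error, which the Hölder estimate removes. Section 4 contains the global theorem and examples.

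For time-independent self-adjoint operators the problem is solved by the Boundary Control method of Belishev and Kurylev ([B], [BK]), in which inner products of waves are computed from the data. That computation uses invariance under time translation. Eskin extended the method to lower order terms analytic in $t$ in [E1], and to general admissible operators in [E2]. Both theorems assume the geometric control condition of [BLR], which fails for small $\Gamma$ even for $\partial_t^2-\Delta$ in a ball. As far as we know, Theorem 4.1 is new even for $\partial_t^2-\Delta+V(t,x)$ with no obstacle.

With data on the whole boundary, smooth coefficients have been treated under curvature bounds [AFO], near the Minkowski metric [ORS], and for separable sound speeds [CJLT]. The examples in [St] and [OS] show that some accessibility condition is needed.

Several tools below come from elsewhere. The Carleman estimate is a variant of Tataru's [T], and related quantitative estimates appear in [LL]. Splitting waves by the sign of the frequency with the help of imaginary time is familiar from quantum field theory [GW]. The double series in §3.2 imitates the proof of Bernstein's theorem on separately analytic functions (see [Si]). The localization in §3.3 adapts the geometric part of the Boundary Control method.

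## §2. Unique Continuation from Analytic Data

In this section $L$ is admissible near the origin. The first proposition is the theorem of Robbiano–Zuily [RZ] and Tataru [T]. We include a proof because we need it for distributions.

**Proposition 2.1.** *Let $\mathcal B$ be an open ball whose boundary has a time-like tangent plane at $0$. For each neighborhood $N$ of $0$ there is a neighborhood $N'$ such that every distribution solution of $Lv=0$ in $N$ which vanishes in $N\cap\mathcal B$ vanishes in $N'$.*

Put $B_r=\{|t|<r,\ |x|<r\}$ and $W_r=B_r\cap\{x_n<0\}$. Let $\mathcal A_r$ be the Hilbert space of $L^2$ functions on
$$\{t\in\mathbb C:|t|<2r\}\times\{|x|<r,\ x_n<0\}$$
which are holomorphic in $t$.

**Proposition 2.2.** *For each small $r$ there are $\delta,C>0$ with the following property. If $v\in L^2(B_r)$ solves $Lv=0$ and agrees on $W_r$ with some $Z\in\mathcal A_r$, then for all $s\ge1$*
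$$\|v(0,\cdot)\|_{H^1(|x|<\delta)}+\|\partial_tv(0,\cdot)\|_{L^2(|x|<\delta)}\le C\big(s\|Z\|_{\mathcal A_r}+s^{-2}\|v\|_{L^2(B_r)}\big).\tag{3}$$

Both propositions follow from one estimate, which does not use self-adjointness. Substitute $t=\epsilon\sin(t'/\epsilon)$ with $\epsilon$ small, multiply $L$ by $\cos^3(t'/\epsilon)$, and cut off the coefficients in $x$. The substitution is biholomorphic near $0$. We may therefore assume that the coefficients are periodic in $t$, holomorphic in a strip, and compactly supported in $x$.

Let $p_2(t,x,\tau,\xi)$ be the principal symbol. Near the origin its nonzero real zeros have $\tau\ne0$ and $\xi\ne0$. Hence, by microlocal ellipticity, a solution $v$ multiplied by a cutoff $\chi$ is smooth in $t$ with values in distributions of $x$. It also lies in $H^{-m}(\mathbb R_t;H^2(\mathbb R^n_x))$ for some $m$. Writing $\|\cdot\|_{(m)}$ for the norm of that space, we have
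$$\|\chi v\|_{(2)}\le C\|v\|_{L^2}.\tag{4}$$

Let $\ell(t,x)$ be real and linear with $p_2(0,d\ell)\ne0$. Define
$$\phi=\ell+K\ell^2-t^2-|x|^2,\qquad \Psi(\tau)=\varepsilon\Big(1-\sqrt{1+(\tau-\tau_0)^2}\Big),\qquad M=e^{\lambda\Psi(D_t/\lambda)}.$$

**Lemma 2.3.** *Given $C_0$, there are $K,\varepsilon,R,d>0$ such that the following holds for every $m$, with $C$ depending on $m$. If $u$ is supported in $\overline{B_R}$, $|\tau_0|\le C_0$, $\lambda\ge C$, $j\in\{0,1\}$ and $|\gamma|\le1$, then*
$$\Big\|\int e^{-i\lambda\tau_0t}\,t^je^{\lambda\phi}\partial^\gamma u\,dt\Big\|_{L^2_x}\le C\|Me^{\lambda\phi}Lu\|_{L^2}+Ce^{\lambda(\phi_u-d)}\|u\|_{(m)},\tag{5}$$
*where $\phi_u$ is the maximum of $\phi$ on the support of $u$.*

Proof. We use the semiclassical calculus [Z] with $h=1/\lambda$. The operator $P=-h^2e^{\lambda\phi}Le^{-\lambda\phi}$ has principal symbol $p_\phi=p_2(t,x,(\tau,\xi)+id\phi)$. Over the origin $p_\phi$ is independent of $K$. For $|\tau|\le C_0+3$ and large $\xi$ it satisfies $|p_\phi|\ge c|\xi|^2$, so its zeros in that range form a compact set. Over the origin we also have
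$$\{\operatorname{Re}p_\phi,\operatorname{Im}p_\phi\}=2K|\{p_\phi,\ell\}|^2+\text{terms independent of }K,$$
and $\operatorname{Im}\{p_\phi,\ell\}=2p_2(0,d\ell)\neq0$. Fix $K$ so that the bracket is positive on the compact set of zeros.

Next we conjugate by $M$. We have $MtM^{-1}=t-i\Psi'(hD_t)$ and
$$Me^{ikt}M^{-1}=e^{ikt}\exp\Big(k\int_0^1\Psi'(hD_t+shk)\,ds\Big).$$
The Fourier coefficients of a coefficient $a$ of $L$ decay exponentially, and $|\Psi'|\le\varepsilon$. So for small $\varepsilon$ the operator $MaM^{-1}$ has a symbol which is bounded with all its derivatives, with principal part $a(t-i\Psi'(\tau),x)$. Thus $\tilde P=MPM^{-1}$ has principal symbol $\tilde p=p_\phi(t-i\Psi'(\tau),x,\tau,\xi)$. For small $R,\varepsilon$ and large $C_1$ it follows that
$$C_1|\tilde p|^2+\{\operatorname{Re}\tilde p,\operatorname{Im}\tilde p\}\ge c\langle\xi\rangle^4\quad\text{when }(t,x)\in B_{4R},\ |\tau-\tau_0|\le3.\tag{6}$$

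Put $w=Me^{\lambda\phi}u$ and $w_1=\chi_1(t)\chi_2(hD_t-\tau_0)w$. Here $\chi_1\in C_c^\infty(-3R,3R)$ equals one on $[-2R,2R]$, and $\chi_2\in C_c^\infty(-2,2)$ equals one on $[-1,1]$.

The multiplier $e^{\lambda\Psi}$ is exponentially small for $|\tau-\tau_0|\ge1$. Shifting $\tau$ by $\pm i\sigma$, with $\sigma\le1/2$, bounds the convolution kernel of $M$ and its derivatives by powers of $\lambda$ times $e^{-\lambda(\sigma|t|-\varepsilon\sigma^2)}$. Take $\sigma=R/2$. Then, for a suitable $d$, the $H^2$ norm of $w-w_1$ with any polynomial weight in $t$ is bounded by the last term of (5). Powers of $\lambda$ are absorbed by decreasing $d$.

Write $\tilde P=P_1+iP_2$ with $P_1,P_2$ symmetric. For $C_1h\le1$,
$$\|\tilde Pw_1\|^2\ge h\big\langle(C_1P_1^2+C_1P_2^2+ih^{-1}[P_1,P_2])w_1,w_1\big\rangle.$$
By (6) and Gårding's inequality the right side is at least $ch\|w_1\|^2_{H^2_h}-O(h^\infty)\|w\|^2_{H^2_h}$. Since $\tilde Pw=-h^2Me^{\lambda\phi}Lu$, the right side of (5) bounds $\lambda\|\langle t\rangle^3w\|_{H_h^1}$.

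Finally, $\Psi(\tau_0)=\Psi'(\tau_0)=0$. So the left side of (5) is unchanged when $e^{\lambda\phi}\partial^\gamma u$ is replaced by $Me^{\lambda\phi}\partial^\gamma u$. This function is either $w$ or $(\partial_\alpha-\lambda M(\partial_\alpha\phi)M^{-1})w$, and the Cauchy–Schwarz inequality in $t$ gives (5). ∎

*Proof of Proposition 2.1.* Write $\mathcal B=\{t^2+|x|^2<2\ell\}$ and take $C_0=|\partial_t\ell|+1$. Near $0$ we have $\phi\le-(t^2+|x|^2)/4$ on the support of $v$. Apply (5) to $u=\chi v$, where $\chi=1$ near $0$. For some $d>0$ independent of $v$, the Fourier transform in $t$ of $e^{\lambda\phi}u$ is $O(e^{-d\lambda})$ in $L^2_x$ at frequencies of size at most $C_0\lambda$. At all frequencies it is polynomially bounded.

Consider the Gaussian $H=e^{-\lambda\phi(t,x)-K_1\lambda(t-t_0)^2}$, and let $K_2=K_1+\phi_{tt}/2$. Its Fourier transform in $t$ satisfies
$$|\hat H(\lambda\tau,x)|\le C\exp\lambda\Big(\frac{(\partial_t\ell)^2-\tau^2}{4K_2}+o(1)\Big),$$
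where $o(1)\to0$ as $(t_0,x)\to0$. Choose $K_1$ so large that $K_2>0$ and $(\partial_t\ell)^2/4K_2<d/2$. By Parseval's formula,
$$\int He^{\lambda\phi}u\,dt=\int e^{-K_1\lambda(t-t_0)^2}u\,dt$$
tends to zero exponentially for $(t_0,x)$ in a fixed neighborhood of $0$. Hence $u=0$ there. ∎

*Proof of Proposition 2.2.* Take $\ell=-x_n$ and $C_0=1$, and decrease $R$ so that $R<r/2$ and $KR<1/2$. Let $\chi\in C_c^\infty(B_R)$ be a product of cutoffs in $t$ and $x$, equal to one on $B_{R/2}$. Let $\chi_0(x_n)$ vanish for $x_n\le-2\delta$ and equal one for $x_n\ge-\delta$. For $u=\chi\chi_0v$ we have $\phi_u\le3\delta$ and
$$Lu=\chi F+[L,\chi](\chi_0v),\qquad F=[L,\chi_0]Z.$$
The second term is supported where $\phi\le3\delta-R^2/4$.

The equation $LZ=0$ persists for complex $t$, and together with $\bar\partial_tZ=0$ it forms an elliptic system. So on the relevant $x$-support $F$ is holomorphic in $|t|<r$ with values in $L^2_x$, and bounded by $C_\delta\|Z\|$. Thus, with $d$ decreased but independent of $\delta$, the right side of (5) is at most
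$$C_\delta e^{3\delta\lambda}\big(\|Z\|+e^{-d\lambda}\|v\|\big).\tag{7}$$

When $\tau_0=\pm1$ we can do better. A small deformation of the contour in $|t|<R/2$ shows that the Fourier transform of $e^{-\lambda t^2}\chi F$ is exponentially small at frequencies of size at least $\lambda/2$. At the remaining frequencies $M$ is exponentially small. Both rates are independent of $\delta$. So, after another decrease of $d$, the bound (7) improves for $\tau_0=\pm1$ to
$$C_\delta e^{(3\delta-d)\lambda}\big(\|Z\|+\|v\|\big).\tag{8}$$

Now fix a large $\lambda_0$ and put $\lambda(\nu)=\max(\lambda_0,\nu)$. The function $(\pi t)^{-1}e^{-\lambda(\nu)t^2}\sin\nu t$ vanishes at $\nu=0$ and tends to the Dirac measure as $\nu\to\infty$. Differentiating it in $\nu$ gives a form of the FBI inversion formula:
$$\partial^\gamma u(0,x)=\frac1\pi\int_0^\infty\!\!\int\big(\cos\nu t-\lambda'(\nu)\,t\sin\nu t\big)e^{-\lambda(\nu)t^2}\partial^\gamma u(t,x)\,dt\,d\nu.$$
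For $|x|<\delta$ we have $\phi=\phi(0,x)-t^2$ with $\phi(0,x)\ge-2\delta$. Use (7) for $\nu\le\lambda_0$ and (8) for $\nu\ge\lambda_0$. The left side of (3) is then at most
$$C_\delta e^{6\delta\lambda_0}\big(\|Z\|+e^{-d\lambda_0}\|v\|\big).$$
Taking $\delta\le d/18$ and $s=e^{6\delta\lambda_0}$ proves (3) for large $s$, and hence for all $s\ge1$. ∎

## §3. Local Determination of the Operator

Let $G^\pm$ be the forward and backward fundamental solutions of $L$, and put $E=G^+-G^-$. The kernel $E(p,p')$ is skew-Hermitian, and $LE=EL=0$. By finite speed of propagation, its restriction to a small neighborhood of $(p,p)$ depends only on $L$ near $p$.

**Theorem 3.1.** *Let $L_1,L_2$ be admissible near $0$, and let $W=\{(t,x):\zeta(x)<0\}$, where $\zeta$ is smooth, $\zeta(0)=0$ and $d\zeta(0)\ne0$. Suppose that, near the origin, $L_1=L_2$ on $W$ and $E_1=E_2$ on $W\times W$. Then near $0$ there is an equivalence $(\Phi,\kappa)$ from $L_1$ to $L_2$ which equals $(\mathrm{id},1)$ on $W$. If the principal symbols are proportional, then $\Phi=\mathrm{id}$.*

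The proof occupies this section.

**§3.1.** Changes of the $x$ variables and substitutions $t\to ct+y\cdot x$ preserve analyticity in $t$. So we may assume that $W=\{x_n<0\}$ and that both principal parts equal $\Box=\partial_t^2-\Delta$ at $0$. After a dilation and a cutoff in $x$, the coefficients of $L_j-\Box$ and their derivatives are $O(\eta)$ for complex $|t|\le100$ and all $x$. Here $\eta$ is as small as we wish, and $E_1=E_2$ on $W_{10}\times W_{10}$.

Let $\mathcal S_j$ be the space of solutions of $L_ju=0$ with Cauchy data in $H^{1/2}\times H^{-1/2}$ at $t=0$. Write $\|u\|$ for the norm of these data, and $\|u\|_0$ for the $L^2$ norm on $|t|\le5$. We drop the index $j$ when it does not matter.

If $\theta(t)$ increases from $0$ to $1$, then $\omega(u,v)=\langle[L,\theta]u,v\rangle$ is the usual conserved flux. It can be computed from the Cauchy data on any space-like Cauchy surface, and it identifies $\mathcal S$ with its dual. Since $\theta Ef-G^+f$ has compact support, $\omega(Ef,v)=\langle f,v\rangle$. In particular,
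$$\omega_1(E_1f,E_1g)=\omega_2(E_2f,E_2g)\qquad\text{for }f,g\in C_c^\infty(W_{10}).\tag{9}$$
The form $\omega$ is indefinite, so (9) alone does not compare norms. To compare them we introduce, for $f\in C_c^\infty(W_r)$, the very weak norm
$$|f|_*=\sup\{|\langle f,Z\rangle|:\|Z\|_{\mathcal A_r}\le1\}.$$

**Proposition 3.2.** *If $\eta$ and $r$ are small, then for $f\in C_c^\infty(W_r)$*
$$\|E_2f\|\le C(\|E_1f\|+|f|_*),\tag{10}$$
*and the same holds with the indices exchanged.*

Proof. Let $v=Ef$, and let $\chi\in C_c^\infty(-4,4)$ equal one on $[-3,3]$. We first correct the Hilbert transform $\operatorname{sgn}(D_t)(\chi v)$ to an exact solution.

The operator $\operatorname{sgn}(D_t)$ has kernel $i/\pi(t-s)$ and commutes with derivatives. Its commutator with a coefficient $a$ has kernel $i(a(t,x)-a(s,x))/\pi(t-s)$. Also $L(\chi v)$ vanishes for $|t|<3$. So for $|t|<2$ the function $F=L\operatorname{sgn}(D_t)(\chi v)$ is a sum of terms
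$$\int k(t,s,x)\,\partial^\gamma v(s,x)\,ds,\qquad|\gamma|\le2,$$
where $k$ is smooth, compactly supported in $s$, and holomorphic in $t$. By (4), $F$ is holomorphic in the disc $|t|<2$ with values in $L^2(|x|<1)$, and bounded by $C\|v\|_0$.

On the imaginary axis $t=i\sigma$, the operator $L$ is a small perturbation of $-\partial_\sigma^2-\Delta$. Solve $LZ=F$ with zero boundary values in the ball $\sigma^2+|x|^2<1$. The standard induction over nested balls (see [MN]), applied only to $\sigma$-derivatives, gives
$$\|\partial_\sigma^kZ\|_{H^2(\sigma^2+|x|^2<1/4)}\le C^{k+1}k!\,\|v\|_0.$$
Hence $Z$ extends holomorphically to $|t|<2r_0$ with values in $H^1(|x|<r_0)$, bounded by $C\|v\|_0$. The constants $r_0$ and $C$ are independent of small $\eta$. The equation $LZ=F$ persists, so
$$Jv=\operatorname{sgn}(D_t)(\chi v)-Z$$
solves $L(Jv)=0$ in $B_{r_0}$.

Choose $\theta$ with $\theta'=\beta^2$, where $\beta$ is real, smooth and supported in $|t|<r_0/4$. For small $r$ the support of $\theta v-G^+f$ lies in $B_{r_0}$, so $\langle f,Jv\rangle=\langle[L,\theta]v,Jv\rangle$. Now $[L,\theta]$ differs from $2\beta^2\partial_t+\theta''$ by a first order operator with coefficients $O(\eta)$. Also $[\beta,\operatorname{sgn}(D_t)]$ is smoothing in $t$. Therefore
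$$\langle f,Jv\rangle=2i\big\||D_t|^{1/2}(\beta v)\big\|_{L^2}^2+O\big(\eta\|v\|^2+\|v\|_0^2\big).\tag{11}$$

Computing $\omega(v,\cdot)$ over an interval where $\beta\ne0$ gives $\|v\|\le C\|\beta v\|_{H^{1/2}}$. Since $\Box$ is elliptic where $|\tau|\le|\xi|/2$,
$$\|v\|\le C\big(\||D_t|^{1/2}(\beta v)\|_{L^2}+\|\Box(\beta v)\|_{H^{-3/2}}+\|v\|_0\big).$$
The middle term is $O(\eta\|v\|+\|v\|_0)$, because $Lv=0$.

Moreover $\|v\|_0/\|v\|\to0$ uniformly as $r\to0$. Indeed, the supports of the Cauchy data shrink to a point, and no nonzero element of $H^{-1/2}$ is supported at a point. So normalized data tend to zero weakly, and hence strongly in $L^2\times H^{-1}$. For small $\eta$ and $r$, (11) therefore gives
$$c\|v\|^2\le|\langle f,Jv\rangle|\le C\|v\|^2.$$

Apply this to $v_j=E_jf$. Since $v_1=v_2$ on $W_{10}$, their Hilbert transforms agree on $W_r$. Thus $J_1v_1-J_2v_2=Z_2-Z_1$ there, and
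$$c\|v_2\|^2\le C\|v_1\|^2+C|f|_*(\|v_1\|+\|v_2\|).$$
This implies (10). ∎

**§3.2.** We now remove the term $|f|_*$. Fix $r$ as above, and choose $\delta<r$ so that (3) holds for both operators.

**Proposition 3.3.** *For $f\in C_c^\infty(W_{\delta/10})$,*
$$C^{-1}\|E_1f\|\le\|E_2f\|\le C\|E_1f\|.\tag{12}$$

Proof. Let $u\in\mathcal S$ have norm at most one and Cauchy data supported in $|x|\le\delta/2$. We claim that for each $s\ge1$ there is $g\in C_c^\infty(W_r)$ with
$$\|Eg-u\|\le Cs^{-2},\qquad|g|_*\le Cs.\tag{13}$$
Give $\mathcal S\oplus\mathcal A_r^*$ the norm $\max(s^2\|\cdot\|,s^{-1}|\cdot|_*)$. By the Hahn–Banach theorem, the distance from $(u,0)$ to the subspace $\{(Eg,g)\}$ is at most a constant times the supremum of $|\omega(u,v)|$ over pairs $(v,Z)\in\mathcal S\oplus\mathcal A_r$ satisfying
$$v=Z\text{ on }W_r,\qquad s^{-2}\|v\|+s\|Z\|\le1.$$
By (3) this supremum is bounded independently of $s$, which proves (13).

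Suppose now that $\|E_1f\|\le1$. The Cauchy data of $E_1f$ and $E_2f$ are supported in $|x|\le\delta/3$. Let $u_2\in\mathcal S_2$ have norm at most one and data supported in $|x|\le\delta/2$. Use (13) with $s=1,2,4,\dots$, take successive differences, and apply (10). This gives expansions
$$E_1f=\sum_kE_1f_k,\qquad u_2=\sum_lE_2g_l$$
with
$$\|E_1f_k\|\le C4^{-k},\quad\|E_2f_k\|\le C2^k,\qquad\|E_2g_l\|\le C4^{-l},\quad\|E_1g_l\|\le C2^l.$$
By (9),
$$\omega_2(E_2f,u_2)=\sum_l\omega_1(E_1f,E_1g_l)=\sum_l\sum_k\omega_1(E_1f_k,E_1g_l).$$
The general term is $O(4^{-k}2^l)$. By (9) it also equals $\omega_2(E_2f_k,E_2g_l)$, so it is $O(2^k4^{-l})$. The geometric mean of these bounds is $2^{-(k+l)/2}$, which is summable. Taking the supremum over $u_2$ gives $\|E_2f\|\le C$. The other inequality follows by symmetry. ∎

**§3.3.** After a further dilation, (12) holds for all $f\in C_c^\infty(W_{10})$, and $\eta$ is again as small as we wish. Let $\mathcal H_j$ be the closure of $E_jC_c^\infty(W_{10})$ in $\mathcal S_j$. The map $E_1f\mapsto E_2f$ extends to an isomorphism $T:\mathcal H_1\to\mathcal H_2$. It preserves $\omega$, and $Tu=u$ on $W_{10}$. We will show that $T$ acts pointwise.

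For a time-like segment $\gamma\subset W_{10}$, let $D_j(\gamma)$ be the open set of points in the time-like future of its initial point and the time-like past of its final point. A solution which vanishes near $\gamma$ vanishes in $D_j(\gamma)$; see §4.2. By duality, if $\psi\in C_c^\infty(D_j(\gamma))$, then $E_j\psi$ is a limit in $\mathcal S_j$ of waves $E_jf$ with $f$ supported arbitrarily close to $\gamma$. In particular $E_j\psi\in\mathcal H_j$ whenever $\psi$ is supported near $0$.

*Coordinates.* Fix affinely independent unit vectors $y_0,\dots,y_n$ within $1/4$ of $(0,\dots,0,-1)$. In medium $j$, let $s^-_{j,i}(p)$ be the time at which light must leave $y_i$ to reach $p$. Let $s^+_{j,i}(p)$ be the time at which light from $p$ reaches $y_i$. The functions $s^\pm_{j,i}$ are close to $t\pm|x-y_i|$, uniformly on bounded sets and in $C^1$ near $0$. So each of the four maps $s_j^\pm=(s^\pm_{j,0},\dots,s^\pm_{j,n})$ is a smooth coordinate system near $0$.

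The light rays joining the lines $x=y_i$ to points of $W$ near $0$ stay in $W$. Hence
$$\Phi^\pm=(s_2^\pm)^{-1}\circ s_1^\pm$$
are diffeomorphisms near $0$ which equal the identity on $W$. They equal the identity everywhere if the principal symbols are proportional.

*Locality of $T$.* Fix $p$ near $0$ and put $d_i^\pm(q)=s^\pm_{2,i}(q)-s^\pm_{1,i}(p)$. Let $\psi$ be supported within distance $\epsilon$ of $p$, and let $u=TE_1\psi$. We claim that, for a constant $C$ and all $i,k$,
$$u=0\quad\text{on}\quad\{d_i^->C\epsilon,\ d_k^+<-C\epsilon\}\cup\{d_i^-<-C\epsilon,\ d_k^+>C\epsilon\}.\tag{14}$$

For the first set, take the segment $\gamma$ from $(s^-_{1,i}(p)+C\epsilon,y_i)$ to $(s^+_{1,k}(p)-C\epsilon,y_k)$. No point of $\gamma$ is causally related to the support of $\psi$. So $E_1\psi$ vanishes near $\gamma$, and so does $u$. Thus $u=0$ in $D_2(\gamma)$, which is the first set.

For the second set, reverse the signs of $C\epsilon$ in the end points. Now $D_1(\gamma)$ contains the support of $\psi$. By continuity of $T$, the wave $u$ is a limit of waves $E_2f$ with $f$ supported near $\gamma$. So $u$ vanishes at points not causally related to $\gamma$, and these include the second set.

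Taking $i=k$ in (14) shows that at $t=0$ the support of $u$ is close to each sphere $|x-y_i|=1$. These spheres meet only at the origin. So, if $\eta$, $|p|$ and $\epsilon$ are small, the space-like surface $S=\{\sum_id_i^-=0\}$ crosses the whole support of $u$ inside our coordinate neighborhood.

At a point of $S$, either all $|d_i^-|\le nC\epsilon$, or one $d_i^-$ exceeds $C\epsilon$ and another is below $-C\epsilon$. In the second case (14) forces all $|d_k^+|\le C\epsilon$ on the support of $u$. Thus $S\cap\operatorname{supp}u$ lies within $O(\epsilon)$ of the two points $\Phi^-(p)$ and $\Phi^+(p)$.

These two points coincide. If they did not, some $d_k^+$ would be nonzero at $\Phi^-(p)$; say it is negative. By (14), $u$ would vanish near $\Phi^-(p)$ on one side of the space-like surface $\sum_id_i^-=(n+1)C\epsilon$. By uniqueness in the Cauchy problem it would vanish in a neighborhood of $\Phi^-(p)$ independent of small $\epsilon$. The other sign, and the point $\Phi^+(p)$, are treated in the same way. Then $u=0$ for every $\psi$ when $\epsilon$ is small, contradicting the injectivity of $T$.

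Write $\Phi=\Phi^\pm$. Since $\langle\psi,v\rangle=\omega_2(u,Tv)$ for $v\in\mathcal H_1$, we obtain:
$$\text{if }Tv=0\text{ within }C'\epsilon\text{ of }\Phi(p),\text{ then }v=0\text{ within }\epsilon\text{ of }p.\tag{15}$$

*The multiplier.* Let $u_j=E_jf$ with $f\in C_c^\infty(W_{10})$, and suppose that $u_2(\Phi(p))=0$. On the time slice through $\Phi(p)$, multiply the Cauchy data of $u_2$ by a cutoff at scale $C''\epsilon$, with $C''$ large. The resulting solution $u_2'$ lies in $\mathcal H_2$ and equals $u_2$ within $C'\epsilon$ of $\Phi(p)$. By scaling and the embedding $L^{2n/(n+1)}\subset H^{-1/2}$,
$$\|u_2'\|=O(\epsilon^{(n+1)/2}).$$
By (15), $u_1=T^{-1}u_2'$ within $\epsilon$ of $p$. So the $L^2$ norm of the smooth function $u_1$ on the spatial ball of radius $\epsilon$ about $p$ is $o(\epsilon^{n/2})$. Hence $u_1(p)=0$.

We also need to know which jets occur. Suppose that a distribution $\psi$ of order at most two, supported at a point $q$ near $0$, annihilates every $E_jf$. Then $E_j\psi=0$ on $W_{10}$, and hence near $q$. There $G_j^+\psi=G_j^-\psi$, and this distribution is supported at $q$. Comparing orders shows that $\psi$ is a multiple of $L_j\delta_q$.

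In particular the waves $E_jf$ have no common zero near $0$. It follows that
$$E_1f=\kappa\,(E_2f)\circ\Phi$$
near $0$, with a smooth nonvanishing $\kappa$ which is independent of $f$ and equals one on $W$. The pull-back $L_2'$ of $L_2$ by $(\Phi,\kappa)$ annihilates every $E_1f$. By the description of the jets, $L_2'=mL_1$ for a smooth real function $m$. Both operators are self-adjoint, so $m$ commutes with $L_1$ and is constant. It equals one on $W$. This proves Theorem 3.1. ∎

## §4. Determination of $L$ and $Q$ from Cauchy Data

**§4.1.** By a *time-like deformation* we mean a continuous family $\gamma_s$, $0\le s\le1$, of compact, piecewise smooth, future directed curves whose unit tangents stay in a compact set of time-like vectors.

Consider time-like deformations in $(Q\cap\mathcal C)\cup(I\times\Gamma)$ for which $\gamma_0$ and all end points lie in $I\times\Gamma$. Let $\mathcal E(L,Q)$ be the open subset of $Q\cap\mathcal C$ which they sweep out.

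**Theorem 4.1.** *Let $L_1,L_2$ be admissible operators which agree outside $\mathcal C$ and satisfy (a), (b) or (c). Let $Q_j$ be domains as in §1, with $\partial Q_j$ time-like for $L_j$, and put $\mathcal E_j=\mathcal E(L_j,Q_j)$. Suppose that*
$$\mathcal K(L_1,Q_1)=\mathcal K(L_2,Q_2).$$
*Then there is an equivalence $(\Phi,\kappa)$ from $L_1$ on $\mathcal E_1$ onto $L_2$ on $\mathcal E_2$, which continues smoothly across $I\times\Gamma$ as $(\mathrm{id},1)$.*

*In case (a), $\Phi$ is locally of the form $(t,\varphi(x))$. In case (b), $(\Phi,\kappa)=(\mathrm{id},1)$. In case (c), $\Phi=\mathrm{id}$.*

*If $\mathcal E_1=Q_1\cap\mathcal C$, then $\mathcal E_2=Q_2\cap\mathcal C$.*

Proof. We first enlarge the domains across $\Gamma$. Choose a smooth function $\zeta$ on the sphere $|x|=\rho$ which is positive on $\Gamma$ and vanishes to infinite order elsewhere. Extend it to be constant on rays, and set
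$$X_j=\{(t,x)\in Q_j:t\in I,\ |x|<\rho+\zeta\},\qquad X_0=X_j\setminus\overline{\mathcal C}.$$
From now on $G_j^\pm$ and $E_j$ refer to $X_j$, with the Dirichlet condition on its lateral boundary.

Let $\psi\in C_c^\infty(X_0)$. The trace $f$ of $G_1^+\psi$ on $\partial\mathcal C$ is $\zeta$ times a smooth function. On compact time intervals it is therefore a $C^\infty$ limit of functions in $C_c^\infty(I\times\Gamma)$. By hypothesis, the solution $u^f$ for $(L_2,Q_2)$ has the same Cauchy data on $I\times\Gamma$ as $G_1^+\psi$. Joining the two along $I\times\Gamma$ produces $G_2^+\psi$. Since $G_j^-$ is the adjoint of $G_j^+$, we have $E_1=E_2$ on $X_0\times X_0$.

Define a *matching* to be an equivalence $(\Phi,\kappa)$ from an open set $U$, with $X_0\subset U\subset X_1$, into $X_2$, which has the following properties. It has the local form stated in the theorem, it equals $(\mathrm{id},1)$ on $X_0$, and
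$$E_1(p,p')=\kappa(p)\overline{\kappa(p')}\,E_2(\Phi(p),\Phi(p'))\quad\text{on }U\times U.\tag{16}$$
We have just found a matching with $U=X_0$. By Zorn's lemma there is a maximal one, which we fix. Its inverse is a maximal matching with the indices exchanged.

Let $\mathcal B\subset U$ be a ball, and let $p\in\partial\mathcal B$ be a point with $t(p)\in I$ at which the tangent plane is time-like. We will show that $p\in X_1$ implies $p\in U$.

*Extension of the gauge.* Let $B$ be the projection of $\mathcal B$ to $\mathbb R^n_x$, and let $t_c$ be the time of its center. On $\mathcal B$ we have $\Phi=(t,\varphi(x))$, with $\varphi$ defined on $B$.

In case (a), $\varphi$ is a local isometry between the metrics $-b_j^{00}(b_j^{kl})^{-1}$ at time $t_c$, and its image is bounded. The transformation law for Christoffel symbols then bounds all its derivatives. So $\varphi$ extends to a local diffeomorphism near $\overline B$. In the other cases we extend $\varphi$ as the identity.

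Comparing coefficients in (2) gives
$$|\kappa|^2b_1^{00}=|\det\varphi'|\;b_2^{00}\circ\Phi,\qquad d\arg\kappa=\Phi^*A_2-A_1,\tag{17}$$
where $A_j$ is the vector potential of $L_j$, regarded as a one-form. Extend $|\kappa|$ by the first equation. By the second, $\arg\kappa(t_c,\cdot)$ extends smoothly past $\overline B$. Continue it to all times by integrating the $dt$ component of that equation. In case (b), simply take $\kappa=1$.

Let $L_2'$ be the pull-back of $L_2$ by these extensions. It is admissible, and the pair $L_1,L_2'$ satisfies the same one of (a)–(c). Since $L_2'=L_1$ on $\mathcal B$, analyticity gives $L_2'=L_1$ on $W=\mathbb R\times B$.

*Boundaries correspond.* We claim that
$$p\in X_1\iff\Phi(p)\in X_2,\tag{18}$$
where $\Phi(p)$ is defined by the extension. Suppose that $p\in X_1$ and $\Phi(p)\in\partial X_2$. By (16) and the Dirichlet condition, $(E_1\psi)(p)=0$ for every $\psi\in C_c^\infty(\mathcal B)$. Then $E_1\delta_p$ vanishes in $\mathcal B$, and hence near $p$ by Proposition 2.1. This is impossible, since its Cauchy data at time $t(p)$ contain a nonzero multiple of a Dirac measure. For the converse, exchange the indices and use a ball in $\Phi(\mathcal B)$ tangent at $\Phi(p)$.

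*Continuation past $p$.* Suppose now that $p\in X_1$. If $p\in W$, the extended pair is already an equivalence near $p$.

Otherwise $p\in\{t_c\}\times\partial B$. By (16) and (18), the local kernels $E$ of $L_1$ and $L_2'$ agree on $\mathcal B\times\mathcal B$ near $(p,p)$. We extend this equality to $W\times W$.

Take $(t,x)\in W$ within a small distance $\epsilon$ of $p$. Move $x$ a distance $\epsilon$ toward the center of $B$, to a point $x^*$. The time line through $x^*$ meets $\mathcal B$ in a segment of length at least $c\sqrt\epsilon$. A piece of it of length $C\epsilon$ can be deformed within $W$, with fixed end points, to a time-like curve through $(t,x)$. Applying §4.2 in each variable shows that the kernels agree on $W\times W$ near $(p,p)$.

Theorem 3.1 now gives an equivalence $(\Phi_0,\kappa_0)$ from $L_1$ to $L_2'$ near $p$. It has the required form:

- In case (a) this is proved in §4.2.
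- In case (b) the functions $u=1,t,x_1,\dots,x_n$ solve both equations. Each difference $u-\kappa_0\,u\circ\Phi_0$ vanishes on $W$, and hence near $p$.
- In case (c) it is part of Theorem 3.1.

Composing, we obtain an equivalence $(\Phi',\kappa')$ from $L_1$ to $L_2$ on a neighborhood $N$ of $p$. It agrees with $(\Phi,\kappa)$ on $N\cap\mathcal B$.

Apply Proposition 2.1 to the difference of the two sides of (16), one variable at a time. After shrinking $N$, the identity holds on $N\times U$ and on $N\times N$, with $(\Phi',\kappa')$ used for points of $N$.

Two points with the same $t$ form a pair in the support of $E_j$ exactly when they coincide. Since $\Phi$ and $\Phi'$ preserve $t$, it follows that $\Phi'(q')=\Phi(q)$ if and only if $q'=q$. The identity then also gives $\kappa'=\kappa$ on $N\cap U$. So the two equivalences combine to a matching on $U\cup N$. By maximality, $p\in U$.

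*Conclusion.* Using balls in $X_0$, we find that $I\times\Gamma\subset U$. The first result of §4.2 now gives $\mathcal E_1\subset U$, and by symmetry $\mathcal E_2\subset\Phi(U)$. The map $\Phi$ is conformal and injective, and it is the identity outside $\mathcal C$. So $\Phi$ and $\Phi^{-1}$ preserve the deformations which define these sets, and $\Phi(\mathcal E_1)=\mathcal E_2$.

Finally, suppose that $\mathcal E_1=Q_1\cap\mathcal C$, so that $U=X_1$. On each time slice $\Phi$ has bounded derivative, and so extends continuously to the boundary. Every point of $\partial X_1$ is touched from inside by a ball with time-like tangent plane. By (18), boundary points go to boundary points. The image of each slice of $X_1$ is therefore open and closed in the corresponding connected slice of $X_2$. Hence $\Phi(X_1)=X_2$. ∎

**§4.2.** Here we prove the two geometric facts used above. The first is a version of the time-like tube argument (see [SW]).

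*Let $U\subset X$ be open sets. Suppose that $U$ contains every point of $X$ at which the boundary of some ball in $U$ has a time-like tangent plane. If a time-like deformation in $X$ has $\gamma_0$ and all its end points in $U$, then it stays in $U$.*

Suppose not. Take $\epsilon$ smaller than the distance from the deformation to $\partial X$, and smaller than the distance from $\gamma_0$ and the end points to $X\setminus U$. For some $s$, the distance from $\gamma_s$ to $X\setminus U$ equals $\epsilon$. It is attained at some $q\in\gamma_s$, not an end point, and some $p\in X\setminus U$.

By minimality, $p-q$ is orthogonal to a convex combination of the one-sided tangents at $q$. For small $\epsilon$ this vector is time-like at $p$. The ball of radius $\epsilon$ about $q$ then contradicts the hypothesis.

By Proposition 2.1 this applies when $U$ is the complement of the support of a solution in $X$. In a geodesically convex neighborhood, any time-like curve can be deformed to the geodesic with the same end points, by replacing a growing initial arc with its geodesic chord. Every point of $D_j(\gamma)$ lies on a time-like curve with the same end points as $\gamma$. This gives the assertion about $D_j(\gamma)$ in §3.3.

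The second fact concerns case (a).

*An equivalence between operators of type (a) which is the identity on $W=\mathbb R\times B$ has the form $\Phi=(t,\varphi(x))$ near $\partial W$.*

The metrics $b_j^{-1}$ are conformal to metrics of the form $c(t,x)^2dt^2-a_{kl}(x)dx^kdx^l$, whose time slices are totally geodesic. Since $\Phi$ is conformal, the image of a slice $t=s$ is totally umbilic. It is a graph $t=s+\psi(x)$ with $\psi=0$ on $B$. Umbilicity reads
$$\partial_k\partial_l\psi=m\,g_{kl}+F_{kl}(x,\psi,\nabla\psi),$$
where $g$ is the induced metric, $m$ is a smooth function, and $F(x,0,0)=0$.

Put $Y=(\psi,\nabla\psi,m)$. Symmetry of third derivatives gives
$$g_{kl}\partial_im-g_{il}\partial_km=O(|Y|).$$
Contracting with $g^{kl}$ gives $(n-1)\nabla m=O(|Y|)$. Thus $|\nabla Y|\le C|Y|$, and $Y=0$ by Gronwall's inequality. So $\Phi$ preserves $t$. Being conformal, it also preserves the curves orthogonal to the slices, which are the time lines.

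**§4.3.** We finish with four applications. In each, the two operators are admissible, agree outside $\mathcal C$, and give the same Cauchy data.

**1. The motions of Eskin and Ralston.** Let $I=\mathbb R$. Suppose there are diffeomorphisms $\Psi^t:\Omega_0\to\Omega_t$, piecewise smooth in $t$ and equal to the identity near $|x|=\rho$. Suppose also that, for some $a>0$, the curve $(t,\Psi^t(y(t)))$ is time-like whenever $|\dot y|\le a$. This is what conditions (i)–(iv) of [ER, §4.1] provide.

Given $(t_0,\Psi^{t_0}(y_0))\in Q\cap\mathcal C$, join $\Gamma$ to $y_0$ by a unit speed path $y(\sigma)$, $0\le\sigma\le l$, inside $\Omega_0\cap\{|x|<\rho\}$. The curves
$$\gamma_s(t)=\Big(t,\Psi^t\big(y(s(l-a|t-t_0|))\big)\Big),\qquad|t-t_0|\le l/a,$$
show that $\mathcal E=Q\cap\mathcal C$. So if $(L_1,Q_1)$ is of this kind and one of (a)–(c) holds, the whole configuration is determined. No such assumption on $Q_2$ is needed.

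**2. A time-dependent sound speed.** Take $b^{00}=c(t,x)^{-2}$, $b^{0k}=0$ and $b^{kl}=-\delta^{kl}$, and let $(L_1,Q_1)$ be as in Example 1. The local maps $\varphi$ are conformal for the Euclidean metric, and hence real analytic. Since $\Phi$ is the identity on $X_0$, it is the identity everywhere. Comparing the coefficients $b^{kl}$ gives $|\kappa|=1$. Therefore $Q_1=Q_2$, and on this domain inside $\mathcal C$,
$$c_1=c_2,\qquad V_1=V_2,\qquad A_2-A_1=-i\kappa^{-1}d\kappa.$$
Since $\kappa$ is single-valued, the Aharonov–Bohm phases are determined as well.

**3. Finite observation time.** In case (a), suppose that $b_1$ is independent of $t$ and that the first obstacle is at rest or absent. Let $I=(-T,T)$, and let $d(x,\Gamma)$ be the travel time to $\Gamma$ within the domain. Deforming along nearly shortest paths gives
$$\mathcal E_1=\{(t,x):|t|+d(x,\Gamma)<T\}.$$
No signal from $I\times\Gamma$ can leave the closure of this set and return in time. Thus, for a known exterior, the operators considered in [E1] are determined without geometric control, on the largest region that the waves can probe.

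**4. General admissible operators.** Assume none of (a)–(c). The first step in the proof of Theorem 4.1 still gives $E_1=E_2$ on $X_0\times X_0$. By Theorem 3.1, the two operators are equivalent in a full neighborhood of each point of $I\times\Gamma$.
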